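\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Zero volume forces blowup]{Zero volume forces blowup of volume-preserving mean curvature flow in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the volume-preserving mean curvature flow of a closed immersed hypersurface with zero enclosed volume blows up in finite time, with a lifespan bounded by the initial area alone. For planar curves this is the problem of Escher--Ito solved by Miura. The result determines exactly which values of area and volume force a singularity. It rests on a new inequality of Michael--Simon type for the deviation of the mean curvature from an arbitrary constant, with no bound on that constant, the diameter, or the multiplicity. We also show that every immortal solution has asymptotically constant mean curvature, and that immortal two-spheres subconverge to unions of round spheres.
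\end{abstract}

\maketitle

\section{Introduction}

By Minkowski's formula, a closed immersed hypersurface of constant mean curvature never encloses zero volume. A volume-preserving flow that starts with zero volume thus has no equilibrium to approach. This does not by itself produce a singularity, since the solution might degenerate only in infinite time.

Escher--Ito \cite[Remark 12]{EI05} asked whether finite-time blowup must occur for planar curves, and Miura \cite{Mi24} proved that it must. Here we answer the same question in all dimensions:

\emph{Must the volume-preserving mean curvature flow of a closed immersed hypersurface become singular if its enclosed volume is zero?}

\subsection{Volume-preserving curvature flows}

Let $\Sigma$ be a closed connected oriented manifold of dimension $n\geq1$. For a smooth immersion $f:\Sigma\to\R^{n+1}$, let $\nu$ be the unit normal, $\mu$ the area measure, and $H$ the mean curvature, so that $\Delta f=-H\nu$. The area, signed volume and average mean curvature are
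\[
A:=\int_\Sigma d\mu,\qquad V:=\frac1{n+1}\int_\Sigma\langle f,\nu\rangle\,d\mu,\qquad \bar H:=\frac1A\int_\Sigma H\,d\mu .
\]
For an integer $m\geq0$ we consider smooth families of immersions satisfying
\begin{equation}\label{eq:flow}\tag{$m$-VCF}
\partial_tf=-\big[(-\Delta)^m(H-\bar H)\big]\nu .
\end{equation}
Our main subject is $m=0$, the \emph{volume-preserving mean curvature flow} of Gage \cite{Ga86} and Huisken \cite{Hu87}:
\begin{equation}\label{eq:VMCF}\tag{VMCF}
\partial_tf=-(H-\bar H)\nu .
\end{equation}
The case $m=1$ is the surface diffusion flow, and $n=1$ gives the class studied in \cite{Mi24}.

These flows preserve $V$ and decrease $A$, whose initial values we denote by $V_0$ and $A_0$. Let $T\in(0,\infty]$ be the maximal existence time. A solution is \emph{immortal} if $T=\infty$, and \emph{blows up in finite time} otherwise.

\subsection{Blowup criteria}

The answer to the question is affirmative, with a universal bound.

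\begin{theorem}[Blowup at zero volume]\label{thm:main}
Let $n\geq1$. Every solution to \eqref{eq:VMCF} with $V_0=0$ satisfies
\[
T\leq CA_0^{2/n},
\]
where $C$ depends only on $n$.
\end{theorem}

Nothing is assumed about topology, symmetry, curvature or diameter. Admissible data exist in every dimension. For $n\geq2$, one can rotate about an axis a figure-eight whose lobes are mirror images across a line perpendicular to that axis.

No other value of the volume has this property.

\begin{corollary}[Parameters that force blowup]\label{cor:param}
Let $A_0$ and $V_0$ be the area and volume of some closed hypersurface immersed in $\R^{n+1}$. Then all solutions to \eqref{eq:VMCF} with these initial values blow up in finite time if and only if $V_0=0$.
\end{corollary}

Theorem \ref{thm:main} is a special case of an estimate for all orders and all volumes. Let $\lambda_1(t)>0$ be the first nonzero eigenvalue of $-\Delta$ at time $t$.

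\begin{theorem}\label{thm:all}
For any solution to \eqref{eq:flow} with $m\geq0$, the set
\[
J:=\Big\{t\in[0,T):\ \bar H(t)V_0\leq\frac{A(t)}{2(n+1)}\Big\}
\]
satisfies $\int_J\lambda_1(t)^m\,dt\leq CA_0^{2/n}$, where $C$ depends only on $n$.
\end{theorem}

If $V_0=0$, then $J=[0,T)$. The relation to earlier work is as follows.

\begin{itemize}
\item Curves ($n=1$). Here $\lambda_1=4\pi^2/A^2$, and $\bar HA$ is $2\pi$ times the rotation number. Theorem \ref{thm:all} gives $T\leq CA_0^{2m+2}$ whenever the product of the rotation number and the enclosed area is nonpositive. Finite-time blowup in this situation is known; see \cite{Ch03,EI05,Mi24}.
\item The flow \eqref{eq:VMCF} with $n\geq2$. The closest work is that of Lambert and M\"ader-Baumdicker \cite{LM22}. Their estimates for the diameter and for $\bar H$ require $V_0\neq0$. They also prove a lifespan bound in terms of the initial diameter for solutions that remain Alexandrov immersed with $\bar H\leq0$. To our knowledge the zero-volume case was open for every $n\geq2$.
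\item Higher orders with $n\geq2$. For $m\geq1$ our conclusion is weaker than blowup: an immortal solution of zero volume must have $\lambda_1^m\in L^1(0,\infty)$. We return to this point in Section \ref{subsec:open}.
\end{itemize}

Two facts make curves special. Their diameter is bounded by their length, and their total curvature is a topological constant. Both fail for $n\geq2$. A hypersurface of tiny area may be a very large network of thin tubes, with $\bar H$ arbitrarily large. When $V_0=0$, Minkowski's formula does not control $\bar H$, because $\bar H$ enters it only through the product $\bar HV_0$. We therefore need an inequality that involves neither the diameter nor the size of $\bar H$.

\subsection{A Michael--Simon inequality modulo constants}

For $h\in\R$ put
\[
D_h:=\int_\Sigma|H-h|\,d\mu .
\]

\begin{theorem}\label{thm:ineq}
For $n\geq1$ and $\varepsilon\in(0,1)$ there is $C=C(n,\varepsilon)$ such that every closed oriented hypersurface immersed in $\R^{n+1}$ satisfies
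\begin{equation}\label{eq:ineq}
\int_\Sigma\langle\nu,e\rangle^2d\mu-\varepsilon A-CA^{1/n}D_h\ \leq\ hV\ \leq\ (1+\varepsilon)A+CA^{1/n}D_h
\end{equation}
for all $h\in\R$ and all unit vectors $e$. In particular, there is $c=c(n)>0$ such that
\begin{equation}\label{eq:MS}
hV\leq\frac{A}{2(n+1)}\quad\Longrightarrow\quad\int_\Sigma|H-h|\,d\mu\geq cA^{\frac{n-1}n}.
\end{equation}
\end{theorem}

The coefficient $1$ of the first integral in \eqref{eq:ineq} is optimal (Remark \ref{rem:tube}). For $h=0$, \eqref{eq:MS} is the isoperimetric form of the Michael--Simon inequality \cite{MS73}.

For $n=2$, \eqref{eq:MS} bounds the Helfrich energy $\int(H-h)^2d\mu$ from below by a universal positive constant whenever $hV\leq0$. Rupp--Scharrer \cite{RS22} and Scharrer \cite{Sc23} obtain related bounds for $h\leq0$ when the enclosed region has nonnegative multiplicity. Here only the sign of the total volume is known, and regions of opposite orientation may cancel.

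To prove the theorem, we regard the hypersurface as a membrane under tension which encloses a fluid whose pressure is $h$ times the winding number. We project the total stress onto a hyperplane, as De Philippis--Pigati \cite{DP26} do for the anisotropic Michael--Simon inequality. The result is an almost divergence-free matrix field supported on a set of measure at most $A$.

Such a field is, on average, a superposition of singular matrices. This principle goes back to De Philippis--Rindler \cite{DR16}, and was recently established for concentrating sequences in \cite{GR26}; see also \cite{FT26,DGPR26}. For sequences it is formulated under an $L^1$ bound on the field, and we have no such bound for the pressure. We overcome this by a stopping-time argument that uses only a weak-type estimate for the pressure, and yet controls its exact integral.

\subsection{Asymptotics of immortal solutions}

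We can now describe immortal solutions with no hypothesis on the initial data, in partial analogy with \cite[Theorem 1.1]{Mi24}.

\begin{theorem}\label{thm:asymp}
Let $f$ be an immortal solution to \eqref{eq:VMCF}. Then $V_0\neq0$ and $A_\infty:=\lim_{t\to\infty}A(t)>0$. Moreover,
\begin{equation}\label{eq:asymp}
\lim_{t\to\infty}\int_t^{t+1}\!\!\int_\Sigma(H-H_\infty)^2\,d\mu\,dt'=0,\qquad H_\infty:=\frac{nA_\infty}{(n+1)V_0}.
\end{equation}
If $\Sigma=\S^2$, then $A_\infty^3=36\pi kV_0^2$ for an integer $k\geq1$. In this case, along some sequence $t_j\to\infty$, translates of $f(\Sigma,t_j)$ converge in the Hausdorff distance to a connected union of at most $k$ round spheres of radius $(3|V_0|/4\pi k)^{1/3}$.
\end{theorem}

Section \ref{sec:prelim} collects the basic identities and shows where the elementary approach fails. Theorem \ref{thm:ineq} and the blowup criteria are proved in Section \ref{sec:blowup}. Section \ref{sec:immortal} contains the proof of Theorem \ref{thm:asymp} and some open problems.

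\section{Preliminaries}\label{sec:prelim}

For matrices, $|\cdot|$ is the Frobenius norm, and the divergence is taken row by row. Thus $|\dv M|^2\leq n|\nabla M|^2$ for an $n\times n$ matrix field on $\R^n$.

The first variation formulae give $V'=0$ along \eqref{eq:flow}, and
\[
A'=-\int_\Sigma(H-\bar H)(-\Delta)^m(H-\bar H)\,d\mu .
\]
Since $H-\bar H$ has zero mean, the spectral theorem and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:decay}
-A'\geq\lambda_1^m\int_\Sigma(H-\bar H)^2d\mu\geq\lambda_1^m\frac{D_{\bar H}^2}{A}.
\end{equation}

For $x\notin f(\Sigma)$, let $\chi(x)\in\mathbf Z$ be the winding number of $f$ about $x$. It is locally constant and vanishes on the unbounded component of $\R^{n+1}\setminus f(\Sigma)$. By Stokes' theorem,
\[
\int_{\R^{n+1}}\chi\dv X\,dx=\int_\Sigma\langle X\circ f,\nu\rangle\,d\mu
\]
for every smooth vector field $X$. Hence $V=\int\chi\,dx$, and $\chi$ has bounded variation with $|D\chi|\leq f_\#\mu$. As $\chi$ is integer-valued, the sharp Sobolev inequality gives
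\begin{equation}\label{eq:iso}
|V|\leq\int|\chi|\,dx\leq\int|\chi|^{\frac{n+1}n}dx\leq c_nA^{\frac{n+1}n},
\end{equation}
where $c_n$ is the constant for which round spheres give equality.

The tangential divergence theorem now gives, for every $h\in\R$,
\begin{equation}\label{eq:stress}
\int_\Sigma\dv_\Sigma X\,d\mu-h\int_{\R^{n+1}}\chi\dv X\,dx=\int_\Sigma(H-h)\langle X\circ f,\nu\rangle\,d\mu,
\end{equation}
where $\dv_\Sigma X=\dv X-\langle(\nabla X)\nu,\nu\rangle$ is evaluated along $f$.

\begin{remark}[The role of the diameter]\label{rem:diam}
Taking $X(x)=x-x_0$ with $x_0\in f(\Sigma)$ in \eqref{eq:stress}, we obtain
\begin{equation}\label{eq:mink}
|nA-(n+1)hV|\leq D_h\diam f(\Sigma).
\end{equation}
If $V_0=0$, this and \eqref{eq:decay} give $A'\leq-n^2A/(\diam f(\Sigma))^2$ along \eqref{eq:VMCF}. For curves the diameter is at most $A/2$, and finite-time blowup follows. For $n\geq2$, even a uniform diameter bound would give only exponential decay of the area.
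\end{remark}

\begin{remark}[Thin tubes]\label{rem:tube}
Let $n\geq2$, $e=e_{n+1}$ and $h=1/r$. Consider the tube
\[
f(\omega,\alpha)=\big((1+r\cos\alpha)\omega,\ r\sin\alpha\big),\qquad(\omega,\alpha)\in\S^{n-1}\times\R/2\pi\mathbf Z.
\]
As $r\to0$ we have $H=h+O(1)$, $A\sim2\pi r|\S^{n-1}|$ and $V\sim\pi r^2|\S^{n-1}|$. Therefore
\[
A^{1/n}D_h=o(A),\qquad\frac{hV}A\to\frac12,\qquad\frac1A\int_\Sigma\langle\nu,e\rangle^2d\mu\to\frac12 .
\]
So the lower bound in \eqref{eq:ineq} is asymptotically attained. The example also shows that the diameter in \eqref{eq:mink} cannot be replaced by $CA^{1/n}$. Indeed, the Minkowski ratio $n/(n+1)$ need not hold even approximately when $D_h\ll A^{(n-1)/n}$.
\end{remark}

\section{Finite-time blowup}\label{sec:blowup}

\subsection{Pressure on a small set}

The following lemma is the heart of the paper. Note that it assumes no bound on $p$.

\begin{lemma}\label{lem:pressure}
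For $n\geq1$ and $\varepsilon\in(0,1)$ there is $\eta=\eta(n,\varepsilon)>0$ with the following property. Let $R>0$, and let $E\subset\R^n$ be compact with $|E|<\eta R^n$. Let $a,b,p,\sigma$ be smooth functions on $\R^n$ and $M$ a smooth field of symmetric $n\times n$ matrices, all vanishing outside $E$. Suppose that
\begin{equation}\label{eq:hyp}
0\leq aI\leq M\leq bI\leq\sigma I,\qquad R\,|\dv(M-pI)|\leq\sigma .
\end{equation}
Then
\[
\int(a-2\varepsilon\sigma)\,dx\leq\int p\,dx\leq\int(b+2\varepsilon\sigma)\,dx .
\]
\end{lemma}

If $\int|p|$ were bounded by a multiple of $\int\sigma$, the lemma would follow from \cite{GR26} in the form of \cite[Proposition 3.4]{FT26}. The equation does not give such a bound, since Calder\'on--Zygmund estimates fail in $L^1$. Step 1 below provides a substitute, by the classical stopping argument for weak-type martingale inequalities \cite{Bu66}.

\begin{proof}
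After a dilation we may assume $R=1$. If $\sigma\equiv0$, then $M=0$ and $\nabla p=0$, so $p=0$ and there is nothing to prove. Assume $\sigma\not\equiv0$. Choose $\psi\in C_c^\infty(\R^n)$ with $1_E\leq\psi\leq1$ and $\int\psi\leq\eta$. The constant $\eta<\frac12$ will be fixed in Step 3.

Let $P_\tau=e^{\tau\Delta/2}$ be the heat semigroup. Given $x\in\R^n$ and $\tau\in(0,1]$, let $B_s$ be Brownian motion starting at $x$. For a smooth compactly supported function or tensor field $u$, write
\[
u_s:=(P_{\tau-s}u)(B_s),\qquad0\leq s\leq\tau .
\]
This is a bounded continuous martingale with $u_0=P_\tau u(x)$ and $u_\tau=u(B_\tau)$. For any stopping time $\zeta\leq\tau$, optional stopping and It\^o's isometry give
\begin{equation}\label{eq:ito}
\E u_\zeta=u_0,\qquad\E|u_\zeta-u_0|^2=\E|u_\zeta|^2-|u_0|^2=\E\int_0^\zeta|(\nabla u)_s|^2ds .
\end{equation}
The semigroup is positive and commutes with derivatives, so it preserves the inequalities \eqref{eq:hyp}. Also $P_\tau\sigma>0$ for $\tau>0$.

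\smallskip
\emph{Step 1: A pointwise bound for the pressure.} Set $K:=27n$. We claim that, for all $x\in\R^n$ and $\tau\in[0,1]$,
\begin{equation}\label{eq:weak}
P_\tau\psi(x)\leq\tfrac12\quad\Longrightarrow\quad|P_\tau p(x)|\leq KP_\tau\sigma(x).
\end{equation}
If $\tau=0$, then $x\notin E$ and both sides vanish. Let $\tau>0$, and put
\[
\ell:=8\sigma_0,\qquad\zeta:=\tau\wedge\inf\{s:\sigma_s\geq\ell\}.
\]
Since $\E\sigma_\zeta=\sigma_0$, we have $\P(\zeta<\tau)\leq\frac18$. For $s\leq\zeta$ we have $\sigma_s\leq\ell$, and hence by \eqref{eq:hyp}
\[
|M_s|^2\leq n\ell^2,\qquad|(\nabla p)_s|^2\leq2n|(\nabla M)_s|^2+2\ell^2 .
\]
Applying \eqref{eq:ito} first to $p$ and then to $M$, we get
\[
\E|p_\zeta-p_0|^2\leq2n\,\E|M_\zeta|^2+2\ell^2\leq4n^2\ell^2 .
\]
On the other hand, $\P(B_\tau\in E)\leq\psi_0\leq\frac12$. So the event $\{\zeta=\tau,\ B_\tau\notin E\}$ has probability at least $\frac38$, and $p_\zeta=0$ on it. Thus $\frac38p_0^2\leq256n^2\sigma_0^2$, which proves \eqref{eq:weak}.

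\smallskip
\emph{Step 2: No concentration while the stress is invertible.} From now on $\tau=1$, and $x\in\R^n$ is arbitrary. Then $\psi_0=P_1\psi(x)\leq\eta$. Put $U:=M-pI$.

Let $\zeta$ be the first time $s\in[0,1)$ at which either $\psi_s\geq\frac12$ or the symmetric matrix $U_s/\sigma_s$ has an eigenvalue in $[-\varepsilon,\varepsilon]$. Set $\zeta:=1$ if there is no such time. By continuity, $\psi_s\leq\frac12$ for $s\leq\zeta$. Applying \eqref{eq:weak} at the point $B_s$ with time $1-s$, we obtain
\begin{equation}\label{eq:bounded}
|p_s|\leq K\sigma_s,\qquad|U_s|\leq K_1\sigma_s\qquad(s\leq\zeta),
\end{equation}
where $K_1:=\sqrt n(K+1)$. We claim that
\begin{equation}\label{eq:entropy}
\E\Big[\sigma_\zeta\log_+\frac{\sigma_\zeta}{\sigma_0}\Big]\leq K_2\sigma_0,\qquad K_2:=\frac{nK_1^2+1}{\varepsilon^2}+1 .
\end{equation}

On $[0,1)\times\R^n$ consider the smooth fields
\[
\hat\sigma(s,\cdot):=P_{1-s}\sigma,\qquad\hat U(s,\cdot):=P_{1-s}U,\qquad S:=\hat U/\hat\sigma .
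\]
The operator $\mathcal L:=\partial_s+\frac12\Delta$ annihilates $\hat\sigma$ and $\hat U$. By the chain rule,
\begin{equation}\label{eq:L}
\mathcal L\Big(\hat\sigma\log\frac{\hat\sigma}{\sigma_0}\Big)=\frac{|\nabla\hat\sigma|^2}{2\hat\sigma},\qquad\mathcal L\Big(\frac{|\hat U|^2}{\hat\sigma}\Big)=\hat\sigma|\nabla S|^2,\qquad\mathcal L(s\hat\sigma)=\hat\sigma .
\end{equation}
We have $\dv\hat U=S\nabla\hat\sigma+\hat\sigma\dv S$ and $|\dv\hat U|\leq\hat\sigma$. Hence, wherever $S$ has no eigenvalue in $[-\varepsilon,\varepsilon]$,
\[
\varepsilon|\nabla\hat\sigma|\leq|S\nabla\hat\sigma|\leq\hat\sigma\big(1+\sqrt n\,|\nabla S|\big),
\]
and so
\[
\frac{|\nabla\hat\sigma|^2}{2\hat\sigma}\leq\frac{\hat\sigma}{\varepsilon^2}\big(1+n|\nabla S|^2\big).
\]
Together with \eqref{eq:L}, this shows that $\mathcal L\Phi\leq0$ at such points, where
\[
\Phi:=\hat\sigma\log\frac{\hat\sigma}{\sigma_0}-\frac1{\varepsilon^2}\Big(n\frac{|\hat U|^2}{\hat\sigma}+s\hat\sigma\Big).
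\]

By It\^o's formula, $\Phi(s\wedge\zeta,B_{s\wedge\zeta})$ is a local supermartingale on $[0,1)$. By \eqref{eq:bounded} it is bounded, and it extends continuously to $s=1$, with value $0$ if $\sigma_\zeta=0$. Consequently $\E\Phi(\zeta,B_\zeta)\leq\Phi(0,x)\leq0$. Using \eqref{eq:bounded} again, we find
\[
\E\Big[\sigma_\zeta\log\frac{\sigma_\zeta}{\sigma_0}\Big]\leq\frac{nK_1^2+1}{\varepsilon^2}\,\E\sigma_\zeta=\frac{nK_1^2+1}{\varepsilon^2}\,\sigma_0 .
\]
Since $z\log z\geq-1$ for $z\geq0$, the estimate \eqref{eq:entropy} follows.

\smallskip
\emph{Step 3: The pressure at the stopping time.} Let $Z:=\{\psi_\zeta=\frac12\}$. Since $\E\psi_\zeta=\psi_0$, we have $\P(Z)\leq2\eta$. For $\Lambda>1$, we distinguish the cases $\sigma_\zeta\leq\Lambda\sigma_0$ and $\sigma_\zeta>\Lambda\sigma_0$, and use \eqref{eq:entropy} in the second. This gives
\[
\E[\sigma_\zeta1_Z]\leq\Big(2\eta\Lambda+\frac{K_2}{\log\Lambda}\Big)\sigma_0 .
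\]
Choose first $\Lambda$ and then $\eta$, depending only on $n$ and $\varepsilon$, so that
\begin{equation}\label{eq:bad}
(K+1)\,\E[\sigma_\zeta1_Z]\leq\varepsilon\sigma_0 .
\end{equation}

Outside $Z$ we have $\psi_\zeta<\frac12$, and there are two possibilities. If $\zeta=1$, then $B_1\notin E$, so $a_\zeta,b_\zeta,p_\zeta,\sigma_\zeta$ all vanish. If $\zeta<1$, then $U_\zeta$ has a unit eigenvector $w$ with
\[
|\langle M_\zeta w,w\rangle-p_\zeta|\leq\varepsilon\sigma_\zeta .
\]
In both cases $a_\zeta-\varepsilon\sigma_\zeta\leq p_\zeta\leq b_\zeta+\varepsilon\sigma_\zeta$.

On $Z$, the same inequalities hold with $K+1$ in place of $\varepsilon$, by \eqref{eq:hyp} and \eqref{eq:bounded}. Taking expectations and using \eqref{eq:bad}, we arrive at
\[
P_1(a-2\varepsilon\sigma)(x)\leq P_1p(x)\leq P_1(b+2\varepsilon\sigma)(x).
\]
It remains to integrate over $x\in\R^n$, as $P_1$ preserves integrals.
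\end{proof}

\subsection{Projection of the stress}

We apply the lemma in a hyperplane. The projection has two effects. The support becomes a set of measure at most $A$, whatever the diameter. The tangential projector, which is singular, becomes a matrix whose least eigenvalue is $\langle\nu,e\rangle^2$.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
After a rotation, $e=e_{n+1}$. Let $\Pi:\R^{n+1}\to\R^n$ be the projection onto the first $n$ coordinates, and put $\nu':=\Pi\nu$. Since $1-|\nu'|^2=\langle\nu,e\rangle^2$,
\begin{equation}\label{eq:eigen}
\langle\nu,e\rangle^2I\leq I-\nu'\otimes\nu'\leq I\qquad\text{on }\R^n .
\end{equation}

The compact set $F:=\Pi(f(\Sigma))$ has $|F|\leq A$ by the area formula. Choose $r>0$ so small that the closed $r$-neighborhood $E$ of $F$ satisfies $|E|<2A$. Take $\eta=\eta(n,\varepsilon/2)$ from Lemma \ref{lem:pressure}, and set $R:=(2A/\eta)^{1/n}$.

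Let $\varphi\geq0$ be a smooth function supported in the ball of radius $r$ about $0\in\R^n$, with $\int\varphi=1$. For a function or tensor $g$ on $\Sigma$, write
\[
[g](y):=\int_\Sigma\varphi(y-\Pi f)\,g\,d\mu\qquad(y\in\R^n).
\]
Define
\begin{gather*}
a:=[\langle\nu,e\rangle^2],\qquad b:=[1],\qquad\sigma:=\big[1+R|H-h|\big],\\
M:=[I-\nu'\otimes\nu'],\qquad p(y):=h\int_{\R^{n+1}}\varphi(y-\Pi x)\chi(x)\,dx .
\end{gather*}
All of these are smooth and vanish outside $E$. For $p$, this is because a line parallel to $e$ that misses $f(\Sigma)$ lies in the unbounded component of the complement, where $\chi=0$.

The first condition in \eqref{eq:hyp} follows from \eqref{eq:eigen}. For the second, fix $y,w\in\R^n$ and insert $X(x):=\varphi(y-\Pi x)(w,0)$ into \eqref{eq:stress}. Since
\[
\dv_\Sigma X=-\big\langle(I-\nu'\otimes\nu')\nabla\varphi(y-\Pi f),w\big\rangle,\qquad\dv X=-\langle\nabla\varphi(y-\Pi x),w\rangle,
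\]
we obtain
\[
-\dv(M-pI)=[(H-h)\nu'].
\]
Hence $R|\dv(M-pI)|\leq\sigma$, and Lemma \ref{lem:pressure} applies. The relevant integrals are
\[
\int a=\int_\Sigma\langle\nu,e\rangle^2d\mu,\qquad\int b=A,\qquad\int p=hV,\qquad\int\sigma=A+RD_h .
\]
This proves \eqref{eq:ineq} with $C=\varepsilon(2/\eta)^{1/n}$.

Finally, average the lower bound over an orthonormal basis of vectors $e$, with $\varepsilon=\frac1{4(n+1)}$. This gives
\[
hV\geq\frac{3A}{4(n+1)}-CA^{1/n}D_h,
\]
and \eqref{eq:MS} follows.
\end{proof}

\subsection{Proof of the blowup criteria}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:main}]
For $t\in J$, apply \eqref{eq:MS} with $h=\bar H(t)$. Together with \eqref{eq:decay}, it gives
\[
-\frac d{dt}A^{2/n}\geq\frac2nA^{\frac2n-2}\lambda_1^mD_{\bar H}^2\geq\frac{2c^2}n\lambda_1^m .
\]
The left-hand side is nonnegative at all other times, and $A>0$. Integration yields
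\[
\int_J\lambda_1^m\,dt\leq\frac n{2c^2}A_0^{2/n},
\]
which is Theorem \ref{thm:all}. If $m=0$ and $V_0=0$, the left-hand side equals $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:param}]
Theorem \ref{thm:main} covers $V_0=0$, so let $V_0\neq0$. By \eqref{eq:iso}, $A_0$ is at least the area of the round sphere of volume $|V_0|$. By continuity, some ellipsoid has volume $|V_0|$ and area $A_0$, and we orient it according to the sign of $V_0$. The solution starting from it is immortal by the theorems of Gage \cite{Ga86} for $n=1$ and Huisken \cite{Hu87} for $n\geq2$.
\end{proof}

\section{Immortal solutions}\label{sec:immortal}

\subsection{Asymptotically constant mean curvature}

The tubes of Remark \ref{rem:tube} have $h\to\infty$. For bounded $h$, Minkowski's formula is stable without a diameter bound, by a standard concentration-compactness argument.

\begin{lemma}\label{lem:mink}
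Suppose that $A+|h|+D_h\leq\Lambda$. Then, for all $\delta\in(0,1)$,
\[
|nA-(n+1)hV|\leq C(n,\Lambda)\big(\delta^{1/n}+\delta^{-1}D_h\big).
\]
\end{lemma}

\begin{proof}
For $n=1$ this follows from \eqref{eq:mink}, so let $n\geq2$. By \eqref{eq:iso} and $\int|H|\,d\mu\leq D_h+|h|A$, the measure
\[
\omega:=f_\#\big((1+|H|)\mu\big)+|\chi|\,dx
\]
has total mass at most $C$.

Tile $\R^{n+1}$ by closed unit cubes $Q$, and let $Q^*$ be the concentric cube of side $3$. Take a cutoff $\phi$ equal to $1$ on $Q$ and supported in $Q^*$, with $0\leq\phi\leq1$ and $|\nabla\phi|\leq C$. We apply the Michael--Simon inequality \cite{MS73},
\[
\|u\|_{L^{n/(n-1)}(\mu)}\leq C\int_\Sigma(|\nabla u|+|H||u|)\,d\mu,
\]
to $u=\phi\circ f$, and the Sobolev inequality to $\phi\chi$. Since $\chi$ is integer-valued, this gives
\[
f_\#\mu(Q)\leq C\omega(Q^*)^{\frac n{n-1}},\qquad\int_Q|\chi|\,dx\leq C\omega(Q^*)^{\frac{n+1}n}.
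\]

Let $W$ be the union of the cubes with $\omega(Q^*)>\delta$. There are at most $C/\delta$ of them. Summing over the remaining cubes, we get
\begin{equation}\label{eq:light}
f_\#\mu(\R^{n+1}\setminus W)+\int_{\R^{n+1}\setminus W}|\chi|\,dx\leq C\delta^{1/n}.
\end{equation}
Choose a smooth $\xi:\R\to[0,1]$ that equals $1$ on all coordinate projections of $W$ and satisfies $\int\xi\leq C/\delta$. Define $X$ by $X_i(x):=\int_0^{x_i}\xi$. Then $\nabla X=I$ on $W$, while $0\leq\nabla X\leq I$ and $|X|\leq C/\delta$ everywhere.

By \eqref{eq:light}, the left-hand side of \eqref{eq:stress} differs from $nA-(n+1)hV$ by at most $C\delta^{1/n}$. Its right-hand side is at most $CD_h/\delta$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}, first part]
Theorem \ref{thm:main} gives $V_0\neq0$, and then \eqref{eq:iso} gives $A_\infty>0$. Let $D(t):=D_{\bar H(t)}$. By \eqref{eq:decay}, both $\int_\Sigma(H-\bar H)^2d\mu$ and $D^2$ belong to $L^1(0,\infty)$.

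From now on $C$ may depend on $n$, $A_0$ and $V_0$. The two inequalities in \eqref{eq:ineq} imply $|\bar H|\leq C(1+D)$. At times when $D\leq1$, Lemma \ref{lem:mink} therefore applies with a fixed $\Lambda$. At all other times, $|\bar H-H_\infty|\leq CD$. In both cases,
\[
|\bar H-H_\infty|\leq C\big(\delta^{1/n}+\delta^{-1}D+A-A_\infty\big)\qquad(0<\delta<1).
\]
Square, integrate over $[t,t+1]$, and let first $t\to\infty$ and then $\delta\to0$. This shows that $\int_t^{t+1}(\bar H-H_\infty)^2dt'\to0$. Now \eqref{eq:asymp} follows from
\[
\int_\Sigma(H-H_\infty)^2d\mu=\int_\Sigma(H-\bar H)^2d\mu+A(\bar H-H_\infty)^2.\qedhere
\]
\end{proof}

\subsection{Immersed two-spheres}

We use the following bubble-tree compactness theorem. For spheres, its bound on $\int H^2d\mu$ is equivalent to a bound on the $L^2$-norm of the second fundamental form, by the Gauss--Bonnet theorem.

\begin{theorem}[Chen--Li \cite{CL14}, Mondino--Rivi\`ere \cite{MR14}]\label{thm:bubble}
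Let $f_j:\S^2\to\R^3$ be immersions into a fixed ball, with $A+\int H^2d\mu$ bounded and with diameters bounded away from zero. After passing to a subsequence, there are finitely many nonconstant weakly conformal maps $u^i\in W^{1,2}\cap C^0(\S^2;\R^3)$ with the following properties.
\begin{enumerate}
\item For each $i$, suitable orientation-preserving conformal reparametrizations $u^i_j$ of $f_j$ converge to $u^i$ weakly in $W^{2,2}_{\rm loc}$ away from a finite set.
\item The areas of $f_j$ converge to the sum of the areas of the $u^i$, counted with multiplicity.
\item The images $f_j(\S^2)$ converge to $\bigcup_iu^i(\S^2)$ in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:asymp}, second part]
By \eqref{eq:asymp}, there are $t_j\to\infty$ such that $f_j:=f(\cdot,t_j)$ satisfies $\int(H_j-H_\infty)^2d\mu_j\to0$. In particular $\int H_j^2d\mu_j$ is bounded.

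The diameters are bounded above by Simon's inequality $\diam^2\leq CA\int H^2d\mu$ \cite[Lemma 1.1]{Si93}. They are bounded below because $3|V_0|\leq A_0\diam f_j(\S^2)$. After translations, Theorem \ref{thm:bubble} applies.

In oriented conformal coordinates,
\[
\Delta u^i_j=-H_j\,\partial_1u^i_j\times\partial_2u^i_j .
\]
Replacing $H_j$ by $H_\infty$ produces an error whose $L^1$-norm is at most $\int|H_j-H_\infty|\,d\mu_j$, which tends to zero. Away from a finite set, $u^i_j\to u^i$ strongly in $W^{1,2}_{\rm loc}$, so there
\[
\Delta u^i=-H_\infty\,\partial_1u^i\times\partial_2u^i .
\]
Points have zero capacity and $u^i\in W^{1,2}$, so this equation holds weakly everywhere.

By Brezis--Coron \cite[Lemma A.1]{BC85}, every nonconstant finite-energy solution of $\Delta v=2\partial_1v\times\partial_2v$ on $\R^2$ is a branched covering of a unit sphere. Applied to $v=-H_\infty u^i/2$, this shows that $u^i$ covers a sphere of radius $\rho:=2/|H_\infty|$, with some multiplicity $k_i\geq1$.

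Put $k:=\sum_ik_i$. Then $A_\infty=4\pi k\rho^2$, while $\rho=3|V_0|/A_\infty$ by the definition of $H_\infty$. These two identities give
\[
A_\infty^3=36\pi kV_0^2,\qquad\rho^3=\frac{3|V_0|}{4\pi k}.
\]
Finally, a Hausdorff limit of connected compact sets is connected.
\end{proof}

We compare Theorem \ref{thm:asymp} with earlier results. Assuming $V_0\neq0$ and a uniform diameter bound, Lambert and M\"ader-Baumdicker \cite{LM22} showed that every sequence of times tending to infinity has a subsequence along which $(n+1)\bar HV_0/(nA)$ tends to $0$ or to $1$. Theorem \ref{thm:asymp} needs neither assumption and identifies the limit as $1$, although only in a time-averaged sense. For flows of sets in $\R^2$ and $\R^3$, approach to unions of equal balls was proved by Julin--Niinikoski \cite{JN20}. Unlike in the planar theorem of \cite{Mi24}, we do not claim smooth convergence.

\subsection{Open problems}\label{subsec:open}

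Our proof gives the asymptotic lower bound $1/(n+1)$ for $hV/A$. We expect that the tubes of Remark \ref{rem:tube} are extremal.

\begin{conjecture}
For every $\varepsilon>0$, one has $hV\geq(\frac12-\varepsilon)A-C(n,\varepsilon)A^{1/n}D_h$.
\end{conjecture}

For $m\geq1$ and $n\geq2$, the finite-time question remains open. Some measure of connectedness has to enter Theorem \ref{thm:all}, because two congruent spheres of opposite orientation have zero total volume and are stationary when $m\geq1$. Heuristically, a connected solution could imitate such a disconnected one through necks that close only in infinite time. We have no construction, but this suggests that Theorem \ref{thm:main} is special to the second-order flow.

\begin{conjecture}
For $n\geq3$ there is an immortal surface diffusion flow of closed connected immersed hypersurfaces with zero enclosed volume.
\end{conjecture}

\end{document}
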